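\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem*{problem*}{Problem}

\newcommand{\algname}[1]{\texttt{#1}}
\DeclareMathOperator{\leaf}{Lf}
\DeclareMathOperator{\rut}{root}

\title{Short proofs for planar tanglegram layouts\\ and edge insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tanglegram is a pair of rooted binary trees with a perfect matching between their leaves. Liu proved that the planar layouts of a planar tanglegram are related by paired flips, which reflect two subtrees whose leaves are matched with each other. We give a two-paragraph proof, based on the farthest pair of leaves that two layouts order differently. We also give a short proof of Liu's application, that one edge can be inserted optimally into a planar tanglegram of size $n$ in $O(n^2)$ time. The same argument inserts $k$ edges optimally in $O(n^2+16^kkn)$ time.
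\end{abstract}

\section{Introduction}

A \textit{tanglegram} $(T,S,\phi)$ consists of rooted binary trees $T$ and $S$ and a bijection $\phi$ between their leaves. Its \textit{size} is the number $n$ of leaves in each tree. In a \textit{layout}, the two trees are drawn without crossings, facing each other with their leaves on two vertical lines, and matched leaves are joined by segments. A layout is \textit{planar} if no two segments cross, and a tanglegram is \textit{planar} if it has such a layout.

Fernau, Kaufmann, and Poths showed that minimizing the number of crossings is NP-hard, while planarity can be tested in linear time \cite{fkp}. Lozano et al.\ gave the quadratic-time algorithm \algname{Untangle} for finding a planar layout \cite{lozano}, and Czabarka, Sz\'ekely, and Wagner characterized planarity by two forbidden subtanglegrams \cite{kura}. Liu \cite{liu} then described all planar layouts of a planar tanglegram, and used this description to study the following problem.

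\begin{problem*}[\textbf{Tanglegram Edge Insertion}]
We are given a tanglegram and a set $I$ of matching edges that induces a planar subtanglegram. Among the layouts in which no two edges of $I$ cross, find one with the fewest crossings. The problem is called \textit{Single} Edge Insertion when $|I|=n-1$, and \textit{Multiple} Edge Insertion in general.
\end{problem*}

Internal vertices $u\in T$ and $v\in S$ form a \textit{leaf-matched pair} if $\phi$ maps the leaves below $u$ onto the leaves below $v$. A \textit{paired flip} at $(u,v)$ reflects the subtrees rooted at $u$ and $v$. Liu's algorithm \algname{ModifiedUntangle} runs \algname{Untangle} and records a set $L$ of such pairs along the way. Our main purpose is to give a simple proof of his characterization.

\begin{theorem}[{\cite[Theorem 1.1]{liu}}]\label{main}
Any two planar layouts of a planar tanglegram are related by a sequence of paired flips. In particular, if \algname{ModifiedUntangle} returns the layout $(X,Y)$ and the set $L$, then every planar layout is obtained from $(X,Y)$ by paired flips at pairs in $L$.
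\end{theorem}

The proof in \cite{liu} follows the run of the algorithm, builds a parallel sequence of partial layouts for the second layout, and repairs the disagreements between the two sequences using a lemma on extending partial layouts. We compare the two layouts directly. Among the pairs of leaves that they order differently, take one that is farthest apart in the first layout. The interval it spans turns out to be the leaf set of a vertex in each tree, and the theorem follows at once. The algorithm plays no part in this argument. We verify it separately, only because the second sentence of the theorem mentions it.

The case in which the roots form the only leaf-matched pair is due to Ralaivaosaona, Ravelomanana, and Wagner \cite[Proposition 5]{counting}, and it was used for sampling in \cite{black}. More generally, the orders in which prescribed sets are consecutive are described by the PQ-trees of Booth and Lueker \cite{booth}. We use neither result.

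Next we reprove Liu's bound for inserting one edge. His algorithm treats three cases, according to where the new leaves are attached. We use a different algorithm, which tries all values of three bits and then chooses each remaining bit independently.

\begin{theorem}[{cf.\ \cite[Theorem 1.3]{liu}}]\label{single}
Tanglegram Single Edge Insertion can be solved in $O(n^2)$ time and space.
\end{theorem}

Multiple Edge Insertion is NP-hard \cite[Theorem 1.4]{liu}. Our argument shows that it is fixed-parameter tractable in the number of inserted edges, which we have not found in the literature. Chimani and Hlin\v{e}n\'y proved a result of this kind for planar graphs, under connectivity assumptions \cite{chimani}.

\begin{theorem}\label{multiple}
Tanglegram Multiple Edge Insertion with $k=n-|I|$ inserted edges can be solved in $O(n^2+16^kkn)$ time and $O(n^2)$ space.
\end{theorem}

Section \ref{prelim} fixes notation, and Section \ref{planar} proves Theorem \ref{main}. Sections \ref{sei} and \ref{mei}, which are independent of Section \ref{planar}, prove Theorems \ref{single} and \ref{multiple}. Section \ref{future} poses a question. None of the proofs relies on a cited result.

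\section{Preliminaries}\label{prelim}

We give matched leaves the same label in $[n]=\{1,\ldots,n\}$, so that a label also names a matching edge. For a vertex $w$ of either tree, $\leaf(w)\subseteq[n]$ is the set of leaves at or below $w$. Thus internal vertices $u\in T$ and $v\in S$ are leaf-matched exactly when $\leaf(u)=\leaf(v)$. Distinct vertices of one tree have distinct leaf sets, so a vertex lies in at most one leaf-matched pair. We write $a\wedge_Tb$ and $a\wedge_Sb$ for the lowest common ancestors of leaves $a\ne b$ in $T$ and in $S$.

A layout is specified by ordering the two children of every internal vertex. As in \cite{liu}, we identify it with the pair $(X,Y)$ of lists of the leaves of $T$ and $S$ from top to bottom. Each set $\leaf(w)$ is an interval of the corresponding list. All leaves below the first child of a vertex precede all leaves below its second child, so
\begin{equation}\label{lca}
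\text{the order of $a$ and $b$ in $X$ is the order of the children of $a\wedge_Tb$ above them,}
\end{equation}
and likewise for $Y$ and $S$.

The edges $a$ and $b$ cross when $X$ and $Y$ order them differently. Hence a layout is planar exactly when $X=Y$, and we then denote it by a single list $Z$.

A \textit{flip} at $w$ exchanges the children of $w$ and of every internal vertex below $w$, which reverses the interval $\leaf(w)$. A paired flip at $(u,v)$ consists of a flip at $u$ and a flip at $v$. Applied to a planar layout, it reverses the same interval in both lists, so the result is planar.

\section{Characterization of planar tanglegram layouts}\label{planar}

We first recall the algorithm named in Theorem \ref{main} and check its output. The characterization itself is proved in Section \ref{flips}, which can be read first.

\subsection{The ModifiedUntangle algorithm}

The algorithm maintains a list $X$ of vertices of $T$ and a list $Y$ of vertices of $S$. The leaf sets of the entries of each list partition $[n]$. Two entries of different lists are \textit{neighbors} if their leaf sets meet, and the \textit{degree} of an entry is its number of neighbors.

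\begin{algorithm}[\algname{ModifiedUntangle} \cite{liu,lozano}]\label{untangle}
Start with $X=(\rut(T))$, $Y=(\rut(S))$, and $L=\emptyset$. While some entry is an internal vertex, do the following.
\begin{enumerate}
\item Choose an internal entry $w$ of highest degree. Let $w_1,w_2$ be its children.
\item If $w$ has degree $1$, add the pair formed by $w$ and its neighbor to $L$.
\item Replace $w$ by $w_1w_2$ if no neighbor of $w_2$ strictly precedes a neighbor of $w_1$, and by $w_2w_1$ otherwise.\footnote{This is the test for a crossing that is used in the proofs in \cite{liu}. In the pseudocode of \algname{Refine} in the June 2022 version of that paper, the condition $j>k$ should be read as $j\ge k$, since $w_1$ and $w_2$ may share a neighbor.}
\end{enumerate}
Return $(X,Y)$ and $L$.
\end{algorithm}

The next lemma is due to Lozano et al.\ for $(X,Y)$ and to Liu for $L$. We include a condensed form of their arguments.

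\begin{lemma}\label{output}
For a planar tanglegram, $L$ is the set of all leaf-matched pairs and $(X,Y)$ is a planar layout.
\end{lemma}

\begin{proof}
Leaves have degree $1$. So if the chosen entry $w$ has degree $1$, then every entry does, and $w$ has the same leaf set as its neighbor. Conversely, let $(u,v)$ be leaf-matched, and say $u$ is replaced before $v$. At that moment $Y$ contains $v$ or an ancestor of $v$, so $u$ has degree $1$ and its pair is recorded.

For planarity, we maintain a planar layout $Z$ in which the leaf sets of the entries of each list appear in the order of that list. Any planar layout will do at the start, and at the end $X=Y=Z$. If $w$ has degree $1$, then a paired flip of $Z$ at $w$ and its neighbor, if needed, makes $Z$ agree with step 3. Otherwise, let $w',w''$ be the children of $w$ in the order of $Z$. No neighbor of $w''$ strictly precedes a neighbor of $w'$. Some neighbor of $w'$ does strictly precede a neighbor of $w''$, because the first and last leaves of $\leaf(w)$ lie below different neighbors of $w$. So step 3 chooses $w'w''$, in agreement with $Z$.
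\end{proof}

\subsection{Leaf-matched pairs and paired flips}\label{flips}

\begin{lemma}\label{farthest}
If $Z$ and $Z'$ are distinct planar layouts, then there is a leaf-matched pair $(u,v)$ such that $Z$ and $Z'$ order the children of $u$ differently.
\end{lemma}

\begin{proof}
Among the pairs of leaves that $Z$ and $Z'$ order differently, choose $a,b$ as far apart in $Z$ as possible. Let $u=a\wedge_Tb$ and $v=a\wedge_Sb$. By \eqref{lca}, the two layouts order the children of $u$ differently. The first and last leaves of $\leaf(u)$ in $Z$ lie below different children of $u$, so they too are ordered differently. By the choice of $a$ and $b$, these two leaves are $a$ and $b$. Hence $\leaf(u)$ is the interval of $Z$ with ends $a$ and $b$. The same argument applies to $v$, so $\leaf(u)=\leaf(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z$ and $Z'$ be planar layouts. Starting from $Z$, go through the leaf-matched pairs $(u,v)$ in order of decreasing $|\leaf(u)|$, and perform a paired flip whenever the children of $u$ are not currently ordered as in $Z'$. In $T$, this flip affects only $u$ and its descendants, so it does not disturb an earlier pair. The final layout is planar and agrees with $Z'$ at every leaf-matched vertex of $T$. By Lemma \ref{farthest}, it is $Z'$. The second sentence of the theorem now follows from Lemma \ref{output}.
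\end{proof}

The same procedure reaches any prescribed ordering of the children at the leaf-matched vertices of $T$, and by Lemma \ref{farthest} that ordering determines the planar layout. This gives a count.

\begin{corollary}
A planar tanglegram with labeled leaves and $m$ leaf-matched pairs has exactly $2^m$ planar layouts.
\end{corollary}

\begin{example}
Let $T=((1,2),(3,4))$ and $S=(((1,2),3),4)$. The leaf-matched pairs have leaf sets $\{1,2,3,4\}$ and $\{1,2\}$, and the planar layouts are $1234$, $2134$, $4321$, and $4312$. For $Z=1234$ and $Z'=4312$, the farthest pair ordered differently is $1,4$. Reversing its interval gives $4321$, and reversing $\{1,2\}$ then gives $Z'$.
\end{example}

\section{The Tanglegram Single Edge Insertion Problem}\label{sei}

Let $I\subseteq[n]$ induce a planar subtanglegram. Call a layout \textit{admissible} if no two edges of $I$ cross in it. A planar layout of the subtanglegram extends to an admissible layout, so one exists. We may assume $I\ne\emptyset$, since adding one edge to an empty $I$ does not change which layouts are admissible.

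\subsection{Admissible layouts}\label{admissible}

We begin with the standard encoding of layouts by bits, which underlies the reductions to cut problems of B\"ocker et al.\ \cite{bocker} and Buchin et al.\ \cite{buchin}. Fix a reference layout, and let $r_{ab}$ be $1$ if $a$ and $b$ cross in it and $0$ otherwise. Describe any layout by bits $x_w$, one for each internal vertex, where $x_w=1$ means that the children of $w$ are exchanged relative to the reference. By \eqref{lca},
\begin{equation}\label{parity}
a\text{ and }b\text{ cross}\quad\Longleftrightarrow\quad x_{a\wedge_Tb}+x_{a\wedge_Sb}+r_{ab}\equiv1\pmod 2.
\end{equation}

Let $G$ be the graph on the internal vertices of both trees that has an edge from $a\wedge_Tb$ to $a\wedge_Sb$ for each pair $a,b\in I$. Admissibility prescribes the parity of the sum of the two bits on each edge of $G$. We therefore find an admissible layout by setting one bit in each component arbitrarily and propagating along edges. From now on, we use this layout as the reference. Then $r_{ab}=0$ for $a,b\in I$, so a layout is admissible exactly when $x$ is constant on each component of $G$.

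Thus each component carries one free bit. For any leaves $a\ne b$, let $\tau(a,b)$ and $\sigma(a,b)$ be the components containing $a\wedge_Tb$ and $a\wedge_Sb$. Say that a set $K$ of components \textit{covers} the pair $a,b$ if $\tau(a,b)=\sigma(a,b)$, or if one of these two components lies in $K$. By \eqref{parity}, once the bits in $K$ are fixed, whether a covered pair crosses depends on at most one other bit. Pairs inside $I$ are always covered, since $\tau=\sigma$ on them.

\begin{lemma}\label{three}
For each $i\notin I$, there is a set $K_i$ of at most three components that covers all pairs $i,a$ with $a\in I$.
\end{lemma}

\begin{proof}
Let $p$ be the lowest ancestor of $i$ in $T$ whose leaf set meets $I$, and pick $\alpha\in\leaf(p)\cap I$. Define $q$ and $\beta$ in the same way in $S$. Let $K_i$ consist of the components of $p$ and $q$, together with $\tau(\alpha,\beta)$ if $\alpha\ne\beta$.

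Let $a\in I$. If $a\in\leaf(p)$ then $i\wedge_Ta=p$, and if $a\in\leaf(q)$ then $i\wedge_Sa=q$, so the pair is covered. Otherwise $i\wedge_Ta=\alpha\wedge_Ta$ and $i\wedge_Sa=\beta\wedge_Sa$, which gives
\[
\tau(i,a)=\tau(\alpha,a)\qquad\text{and}\qquad\sigma(i,a)=\sigma(\beta,a)=\tau(\beta,a).
\]
These are equal if $\alpha=\beta$. If $\alpha\neq\beta$, we use the fact that for any three leaves of a rooted tree, two of the three pairwise lowest common ancestors coincide. So either $\tau(\alpha,a)=\tau(\beta,a)$, or one of them is $\tau(\alpha,\beta)\in K_i$.
\end{proof}

\subsection{An insertion algorithm}

\begin{lemma}\label{search}
Given the data of Section \ref{admissible} and a set $K$ that covers all pairs, an admissible layout with the fewest crossings can be found in $O(2^{|K|}kn)$ time, where $k=n-|I|\geq1$.
\end{lemma}

\begin{proof}
Try each assignment of bits to $K$. For a fixed assignment, the number of crossings is a constant plus a sum of functions of one remaining bit each, so we minimize it by choosing each of these bits separately. Only the at most $kn$ pairs not inside $I$ can cross, and one pass through them tabulates the constant and the functions. Return the best layout found.
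\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
Tabulate all lowest common ancestors by listing, for each internal vertex, the pairs of leaves separated by its children. Then compute the reference layout, the values $r_{ab}$, and the components of $G$. All of this takes $O(n^2)$ time and space. If $I=[n]\setminus\{i\}$, the set $K_i$ of Lemma \ref{three} covers all pairs, and it is found in $O(n)$ time. Lemma \ref{search} finishes in $O(n)$ further time.
\end{proof}

\section{Multiple edge insertion}\label{mei}

With several inserted edges, it remains only to cover the pairs among them.

\begin{proof}[Proof of Theorem \ref{multiple}]
Perform the same $O(n^2)$ preprocessing. If $k=0$, return the reference layout. Otherwise, let $K$ consist of the sets $K_i$ for $i\notin I$ and the components $\tau(i,j)$ for distinct $i,j\notin I$. Then $K$ covers all pairs. The vertices $i\wedge_Tj$ are the $k-1$ internal vertices of the binary tree induced by the $k$ inserted leaves, so $|K|\le3k+(k-1)$. Now apply Lemma \ref{search}, reusing the same space for each assignment.
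\end{proof}

\begin{remark}
The \algname{MultiInsertion} algorithm of \cite{liu} is also exponential in a parameter, but that parameter is not bounded in terms of $k$. Among other things, it counts every leaf-matched pair $(u,v)$ of the subtanglegram that has two inserted leaves below $u$ and none below $v$. Take two identical caterpillars, and attach two new leaves below the deepest internal vertex in $T$ and above the root in $S$. Then $k=2$, and there are $n-3$ such pairs.
\end{remark}

\section{Future work}\label{future}

Since Multiple Edge Insertion is NP-hard, the dependence on $k$ in Theorem \ref{multiple} cannot be polynomial unless $\mathrm{P}=\mathrm{NP}$. We have made no attempt to optimize the base of the exponential.

\begin{problem*}
Can Tanglegram Multiple Edge Insertion be solved in $2^kn^{O(1)}$ time?
\end{problem*}

\end{document}
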